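\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathbb K}

\begin{document}

\title[The BMW and chromatic algebras]
{A short proof of the relation between the $SO(3)$ BMW algebra and the chromatic algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fendley and Krushkal constructed trace-preserving homomorphisms from the $SO(3)$ Birman-Murakami-Wenzl algebra to the chromatic algebra, and from the chromatic algebra to the Temperley-Lieb algebra. We give a short, self-contained proof of their theorem. The second and third Reidemeister moves are never expanded in the chromatic algebra; they are inherited from the Kauffman bracket. The argument consists of an Euler characteristic count for planar surfaces and a calculation at a single crossing.
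\end{abstract}

\maketitle

\section{Introduction}

The $SO(3)$ Kauffman polynomial of a link can be written as a combination of chromatic polynomials of planar graphs. It can also be written as the Kauffman bracket of the doubled link, with a projector on each component. Fendley and Krushkal \cite{FK} explained both facts by a pair of trace-preserving homomorphisms
\[
BMW_n\overset{i}{\longrightarrow}\C_n\overset{\phi}{\longrightarrow}TL_{2n}
\]
between the $SO(3)$ Birman-Murakami-Wenzl, chromatic and Temperley-Lieb algebras, whose composition is the doubling map. This is their main result \cite[Theorems 5.1 and 6.3]{FK}, restated below as theorem \ref{main}.

Their proof constructs $i$ first. The Reidemeister moves are expanded into planar graphs and compared by contraction and deletion, which for the third move is a substantial calculation with six endpoints. The map $\phi$ is then brought in, with the help of two outside results: an identity from \cite{KL}, and a comparison of traces for trivalent graphs from \cite{FK2}. Later accounts, such as \cite{CHK}, refer to \cite{FK} for the proof.

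The purpose of this note is to show that the Reidemeister calculations become unnecessary when the maps are constructed in the opposite order. We regard $\phi(G)$ as an alternating sum of surfaces, obtained by thickening the graph $G$ and cutting some of its bands. One formula for the value of a surface shows that $\phi$ is well defined, injective and trace-preserving. A doubled crossing has seven nonzero resolutions, and their sum is the formula defining $i$. The Kauffman bracket is invariant under the second and third Reidemeister moves, so by injectivity $i$ is invariant too. No result of \cite{FK}, \cite{FK2} or \cite{KL} is assumed.

The ingredients have a history. The expansion of a crossing into graphs appears in Yamada's invariant of spatial graphs \cite{Y1} and in \cite{KV}, and its role in the Potts model was found in \cite{FR}. Sums of brackets of doubled diagrams were studied by Yamada \cite{Y2} and Jaeger \cite{Ja}. The thickening of planar partitions is standard, cf.\ \cite{HR}. The identity for a doubled crossing is in \cite[p.~35]{KL}, and projectors are slid through Reidemeister moves in \cite{KL,CHK}. Our trace computation is a shortened form of \cite[Lemma 2.5]{FK2}. The leading term argument for injectivity is that of \cite[Lemma 7.1]{FK}, where it comes after the main theorem and relies on a separately proved basis theorem. Our contribution is to observe that this argument needs only an evident spanning set, and that it then produces the map $i$. We do not know of an earlier account that obtains $i$ in this way.

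Section \ref{sec:TL} fixes notation and recalls the Kauffman bracket. Section \ref{sec:chromatic} treats the map $\phi$, and section \ref{sec:BMW} contains the statement and proof of the theorem. Some consequences are noted in section \ref{sec:remarks}.

\section{The Temperley-Lieb algebra and the Kauffman bracket}\label{sec:TL}

The parameters are related by
\[
d=-A^2-A^{-2},\qquad q=A^4,\qquad Q=d^2=q+2+q^{-1}.
\]
The Temperley-Lieb algebra is taken over $\K=\mathbb Z[A^{\pm1},d^{-1}]$, and the other two algebras over the subring $\Lambda=\mathbb Z[q^{\pm1}]$. Pictures are drawn in a rectangle $R$, up to isotopy fixing the boundary, and are multiplied by stacking. The \emph{closure} $\overline x$ of a picture $x$ joins its top endpoints to its bottom ones by parallel arcs outside $R$.

We use the following pictures with two endpoints at the top and two at the bottom: the pair of vertical arcs $I$, the cup and cap $U$, the $4$-valent vertex $X$, the crossing $B$ whose overstrand runs from lower left to upper right, and the opposite crossing $B^{-1}$. A quarter turn fixes $X$, exchanges $I$ with $U$, and exchanges $B$ with $B^{-1}$.

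The algebra $TL_m$ is the free $\K$-module on the crossingless matchings of $m$ top and $m$ bottom points, with each closed curve counted as a factor $d$. The trace $\tr_d(x)$ is the value of $\overline x$. A tangle diagram is evaluated in $TL_m$ by Kauffman's rule
\begin{equation}\label{bracket}
B=A\,I+A^{-1}U.
\end{equation}
The result is invariant under the second and third Reidemeister moves \cite{Ka}. Indeed,
\[
(AI+A^{-1}U)(A^{-1}I+AU)=I+(A^2+A^{-2}+d)\,U=I,
\]
and the third move follows by resolving one crossing and using the second move twice.

The Jones-Wenzl projector $P=I-d^{-1}U$ is killed by a cap or a cup, and hence $P^2=P$.

\section{The chromatic algebra}\label{sec:chromatic}

Consider graphs embedded in $R$ which meet $\partial R$ in $2n$ marked points, $n$ at the top and $n$ at the bottom, with one edge ending at each. An edge is \emph{inner} if it does not reach $\partial R$. As in \cite{FK}, isolated and $2$-valent vertices may be inserted or erased, and a closed curve counts as a loop.

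\begin{defi}
The \emph{chromatic algebra} $\C_n$ is the $\Lambda$-span of these graphs modulo the relations
\begin{enumerate}
\item $G=G/e-G\backslash e$, if $e$ is an inner edge which is not a loop;
\item $G=(Q-1)\,G\backslash e$, if $e$ is a loop;
\item $G=0$, if $G$ has a $1$-valent vertex in the interior of $R$.
\end{enumerate}
Its trace is $\tr_\chi(G)=Q^{-1}\chi(Q)$, where $\chi$ is the chromatic polynomial of the graph dual to $\overline G$.
\end{defi}

\begin{defi}\label{def:phi}
The element $\phi(G)\in TL_{2n}$ is obtained by taking the boundary curves of a regular neighborhood of $G$, inserting $P$ in the two strands along each edge, and multiplying by $d^{(r-2)/2}$ for each interior vertex of valence $r$.
\end{defi}

Since $P^2=P$, the map $\phi$ ignores $2$-valent vertices, is multiplicative, and commutes with closure. (It takes the unit to the idempotent $P^{\otimes n}$.) An isolated vertex contributes $d^{-1}d=1$.

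\begin{lem}\label{lem:phi}
The map $\phi$ induces an injective homomorphism $\C_n\to TL_{2n}$ of $\Lambda$-algebras, and $\tr_d\circ\,\phi=\tr_\chi$.
\end{lem}

\begin{proof}
Let $F\subset R$ be a compact surface meeting $\partial R$ in a short interval around each marked point. Write $\partial F$ for its boundary with these intervals omitted, and $\varepsilon$ for the Euler characteristic. Set
\[
[F]=d^{\,n-\varepsilon(F)}\,\partial F\ \in\ TL_{2n}.
\]
The vertex factors in definition \ref{def:phi} multiply to $d^{\,n-\varepsilon(G)}$. The term $-d^{-1}U$ of a projector cuts a band across, and a cut raises $\varepsilon$ by one. Therefore
\begin{equation}\label{sum}
\phi(G)=\sum_{S\subset\{\text{edges of }G\}}(-1)^{|S|}\,[G_S],
\end{equation}
where $G_S$ is the neighborhood of $G$ with the bands of the edges in $S$ cut.

The components of $F$ divide the marked points into a partition $\pi$ with $|\pi|$ blocks. The arcs of $\partial F$ join cyclically consecutive intervals of each block. They form a crossingless matching $M_\pi$, and $\pi$ and $M_\pi$ determine each other. Suppose that $F$ has $h$ holes (that is, first Betti number $h$) and $c$ components disjoint from $\partial R$. Then $\partial F$ contains $c+h$ circles and $\varepsilon(F)=|\pi|+c-h$, so
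\begin{equation}\label{surface}
[F]=Q^{h}\,d^{\,n-|\pi|}\,M_\pi .
\end{equation}
The three assertions are now read off from \eqref{sum} and \eqref{surface}.

\smallskip
\emph{Relations.} Let $e$ be an inner edge. The terms of \eqref{sum} with $e\in S$ add up to $-\phi(G\backslash e)$. If $e$ is not a loop, the other terms add up to $\phi(G/e)$, because $G$ and $G/e$ have the same neighborhood. If $e$ is a loop, they add up to $Q\,\phi(G\backslash e)$, because its band adds one hole and does not change $\pi$. This gives (1) and (2). A $1$-valent vertex caps off a projector, which gives (3).

\smallskip
\emph{Injectivity.} Relations (1) and (2) lower the number of inner edges. Together with (3), they show that $\C_n$ is spanned by disjoint unions of stars, each with at least two legs and with all legs ending on $\partial R$. Such a graph $G_\pi$ is determined by its partition $\pi$, which has no singleton block. Cutting any edge of $G_\pi$ isolates a marked point, so
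\[
\phi(G_\pi)=d^{\,n-|\pi|}M_\pi+\bigl(\text{multiples of matchings $M_\sigma$, where $\sigma$ has a singleton}\bigr).
\]
Distinct matchings are linearly independent over $\K$, and hence so are the $\phi(G_\pi)$. Thus $\phi$ takes a spanning set of $\C_n$ to an independent set, and it is injective.

\smallskip
\emph{Traces.} Let $H=\overline G$, so that $\tr_d\phi(G)=\phi(H)$. If $H_S$ has $h$ holes, then its complement in the plane has $h+1$ components, and $Q\,[H_S]=Q^{h+1}$ by \eqref{surface}. For a positive integer $Q$, this counts the $Q$-colorings of the faces of $H$ in which the two sides of every edge in $S$ have the same color. By \eqref{sum} and inclusion-exclusion, the polynomial $Q\,\phi(H)$ counts the colorings in which the two sides of every edge differ. It is therefore the chromatic polynomial of the dual of $H$. In particular, $\tr_\chi$ is well defined on $\C_n$.
\end{proof}

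\section{Relations between the BMW, chromatic and Temperley-Lieb algebras}\label{sec:BMW}

The $SO(3)$ Birman-Murakami-Wenzl algebra $BMW_n$ \cite{BW,M} is the $\Lambda$-span of tangle diagrams with $n$ top and $n$ bottom endpoints, modulo the second and third Reidemeister moves and the local relations
\begin{equation}\label{BMW}
B-B^{-1}=(q-q^{-1})(I-U),\qquad B^{\pm1}U=q^{\mp2}\,U,\qquad \bigcirc=q+1+q^{-1}.
\end{equation}
The middle relation stands for the removal of a curl, formed by joining the two lower endpoints of $B^{\pm1}$. The trace $\tr_K$ is the $SO(3)$ Kauffman polynomial of the closure. This is the invariant of framed links which satisfies \eqref{BMW} and equals $1$ on the empty link. There is at most one such invariant, since crossing changes turn any diagram into a framed unlink at the cost of terms with fewer crossings.

A tangle diagram $D$ has two expansions. The first, $i(D)\in\C_n$, is obtained by the substitution
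\begin{equation}\label{i}
B^{\pm1}\ \longmapsto\ q^{\pm1}I-X+q^{\mp1}U
\end{equation}
at every crossing; the two formulas are quarter turns of each other. The second, $\phi'(D)\in TL_{2n}$, is obtained by doubling every strand, inserting $P$ in each component, and applying \eqref{bracket}.

\begin{thm}[Fendley and Krushkal]\label{main}
The expansions $i$ and $\phi'$ define homomorphisms of $\Lambda$-algebras on $BMW_n$, and the following diagram is commutative.
\[
\xymatrix@C=3.5pc{
BMW_n \ar[r]_-{i} \ar@/^1.5pc/[rr]^{\phi'} \ar[dr]_{\tr_K}
 & \C_n \ar[r]_-{\phi} \ar[d]^{\tr_\chi}
 & TL_{2n} \ar[dl]^{\tr_d}\\
 & \K &
}
\]
\end{thm}

\begin{remark}
The diagram in \cite[Theorem 6.3]{FK} displays each of $BMW_n$ and $TL_{2n}$ twice, in a skein form and a planar form. By definition, the two forms and their traces are identified by $X=qI-B+q^{-1}U$ and by \eqref{bracket}, respectively. That diagram is therefore equivalent to the one above.
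\end{remark}

\noindent\emph{Proof of theorem \ref{main}.}
A projector slides along a doubled strand through any crossing: for its term $I$ there is nothing to check, and its term $U$ passes by second Reidemeister moves. Since $P^2=P$, neither the positions of the projectors on a component nor their (positive) number affects $\phi'(D)$. In particular $\phi'$ is multiplicative. Moreover, we may slide all projectors away from the site of a second or third Reidemeister move, and the doubled move is then a sequence of such moves on single strands. Hence
\begin{equation}\label{invariance}
\phi'(D)=\phi'(D')\quad\text{if $D$, $D'$ differ by a second or third move.}
\end{equation}

\begin{lem}\label{lem:crossing}
For every tangle diagram $D$, one has $\phi'(D)=\phi(i(D))$.
\end{lem}

\begin{proof}
We may place a projector on all four arms of every crossing, so it is enough to treat $D=B$. The doubled crossing, figure \ref{fig}, consists of four copies of $B$, labeled N, E, S, W. A resolution of one of them either \emph{joins} the two arms which meet there or separates them. By \eqref{bracket}, joining has coefficient $A$ at E and W, and $A^{-1}$ at N and S. Separating has the inverse coefficient.

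\begin{figure}[ht]
\begin{tikzpicture}[scale=.6,thick]
\draw (-2.5,1.5)--(1.5,-2.5) (-1.5,2.5)--(2.5,-1.5);
\draw[white,line width=5pt] (-2.5,-1.5)--(1.5,2.5) (-1.5,-2.5)--(2.5,1.5);
\draw (-2.5,-1.5)--(1.5,2.5) (-1.5,-2.5)--(2.5,1.5);
\foreach \a in {45,135,225,315}{
  \draw[fill=white,rotate=\a] (1.7,-1) rectangle (2.4,1);
  \node at (\a:2.05) {\scriptsize $P$};}
\node at (0,1.6) {\scriptsize N};
\node at (1.6,0) {\scriptsize E};
\node at (0,-1.6) {\scriptsize S};
\node at (-1.65,0) {\scriptsize W};
\end{tikzpicture}
\caption{The doubled crossing $\phi'(B)$.}\label{fig}
\end{figure}

An arm joined to neither of its neighbors caps off its projector and gives zero. The remaining resolutions have two opposite joins or at least three joins. They are listed below, where $X_0=d^{-1}\phi(X)$ is the picture in which the four arms merge into one disk.
\[
\begin{array}{l|c|c}
\text{joins at}&\text{total coefficient}&\text{picture}\\ \hline
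\text{E and W}&A^{4}&\phi(I)\\
\text{N and S}&A^{-4}&\phi(U)\\
\text{three of the four}&2A^{2}+2A^{-2}&X_0\\
\text{all four}&1&X_0\text{ and a circle}
\end{array}
\]
The last two rows add up to $(-2d+d)X_0=-\phi(X)$. Thus
\[
\phi'(B)=q\,\phi(I)-\phi(X)+q^{-1}\phi(U)=\phi(i(B)).\qedhere
\]
\end{proof}

Suppose that $D$ and $D'$ differ by a second or third Reidemeister move. By lemma \ref{lem:crossing} and \eqref{invariance},
\[
\phi(i(D))=\phi'(D)=\phi'(D')=\phi(i(D')).
\]
Since $\phi$ is injective, $i(D)=i(D')$ in $\C_n$.

The relations \eqref{BMW} are immediate. The first is the difference of the two formulas \eqref{i}. The last is relation (2). Also by (2), a curl is sent to a plain arc times
\[
q^{\pm1}-(Q-1)+q^{\mp1}(Q-1)=q^{\mp2}.
\]
So $i$ is well defined on $BMW_n$, and it respects stacking. The same is then true of $\phi'=\phi\circ i$.

The right triangle of the diagram commutes by lemma \ref{lem:phi}. For the left triangle, take $n=0$. We have shown that $L\mapsto\tr_\chi(i(L))$ is an invariant of framed links satisfying \eqref{BMW}, and it equals $1$ on the empty link. It is therefore the Kauffman polynomial. As $i$ commutes with closure, $\tr_\chi\circ\, i=\tr_K$ for every $n$. \qed

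\section{Concluding remarks}\label{sec:remarks}

\subsection{}
The algebras are defined by generators and relations, so theorem \ref{main} persists under extension and specialization of scalars. This gives the statements over the complex numbers in \cite{FK}. Although the proof inverts $d$, lemma \ref{lem:phi} embeds the algebra $\C_n$ defined over $\mathbb Z[q^{\pm1}]$, and the Reidemeister identities were obtained there. Thus $i$ exists and preserves the trace for every $q\neq0$. This includes $q=-1$, where $d=0$ and $\phi$ is not defined.

\subsection{}
The proof of lemma \ref{lem:phi} also shows that the graphs $G_\pi$ are a basis of $\C_n$, which is \cite[Lemma 4.4]{FK}. Substituting \eqref{i} into $\tr_K=\tr_\chi\circ\, i$ gives Jaeger's expansion of the $SO(3)$ Kauffman polynomial in chromatic polynomials, see \cite{Ja} and \cite[Corollary 6.5]{FK}.

\subsection{}
Diagrams may be allowed to have vertices as well as crossings, with the vertices doubled as in definition \ref{def:phi}. Lemma \ref{lem:crossing} holds with the same proof. After doubling, passing a strand over or under a vertex is a sequence of second Reidemeister moves, so $i$ is invariant under this move as well. For $n=0$ this recovers, up to a sign normalization, the regular isotopy invariance of the Yamada polynomial \cite{Y1}.

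\end{document}
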